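# Surplus Extraction with an Untrusted Seller: Credible Crémer–McLean Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** With correlated types, a seller who can commit extracts the entire surplus through side bets. We ask how much she can earn when she speaks to bidders privately and can misreport their messages to one another. On every finite type space with a full-support prior satisfying the Crémer–McLean condition, she can earn all but an arbitrarily small part of the surplus. She does so with a randomized two-round auction that is credible in the sense of Akbarpour and Li and uses no cryptography or public channel. The result extends to general allocation problems in which every agent has a suitably correlated rival. It fails without a shared feasibility constraint: near an independent prior, payments in all credible protocols have uniformly bounded variance, and the gain from correlation vanishes with the correlation.

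## 1. Introduction

Auction theory usually trusts the seller to apply the rules to the bids she actually received. Many sales give bidders no way to check. A house is sold through separate telephone calls. An advertiser sees only his own exchange with a platform. A retailer learns about other retailers from their common supplier. In each case, the party in the middle can tell different stories to different people.

This matters most when types are correlated. Crémer and McLean (1988) show that even slight correlation typically lets the seller take the whole surplus, by making each bidder bet on the reports of the others. A seller who relays those reports privately would announce whichever ones win her the bet. Her inability to commit therefore seems to explain why full extraction should not be expected.

This paper determines whether it does. We consider all finite private communication protocols that are *credible*, meaning that the seller gains nothing from any deviation that no single bidder can detect.

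Our main result is that, under the Crémer–McLean condition, credibility costs the seller of a single good arbitrarily little. The supremum of credible revenue is the full surplus. Two rounds suffice, and all incentive constraints hold exactly.

The reason is that the good itself can settle the bets. After reporting his type, each bidder places, with small probability, a very large first-price bid. Its distribution depends only on his own report. How often it wins depends on the other reports, and this dependence can reproduce any side bet. The seller has no reason to interfere, since she wants the highest bid. To make the bidder willing to randomize, she first tells him the other reports and offers fees that leave him indifferent among bids. His expected fee is the same whatever she tells him, so she has no reason to lie either.

Does the conclusion hold in every environment? No. The construction uses the fact that the seller cannot give the good to two bidders. Other constraints that tie agents together serve the same purpose. When there is no such constraint, each conversation is close to a zero-sum game of perfect information over money, and such a game cannot sustain large bets. Near an independent prior, we bound the variance of payments uniformly over all credible protocols, however long. Weak correlation then has little value.

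### Related Literature

The closest work is Akbarpour and Li (2020), who define credibility for extensive-form auctions. In Section S.1 of their supplement, they note that the standard Crémer–McLean mechanisms are not credible, and show that extensive forms do not in general restore full extraction. That result concerns exact extraction by deterministic protocols, and it leaves the optimal credible revenue undetermined. We determine this revenue, with randomization allowed, for every full-support finite prior satisfying the Crémer–McLean condition. Randomization by agents is a familiar feature of contracting under imperfect commitment (Bester and Strausz, 2001).

Dequiedt and Martimort (2007, 2015) study the same friction in revelation mechanisms. They find that it restores the trade-off between rents and efficiency, and makes payoffs continuous in the information structure. We borrow three devices from their analysis: price schedules from which the principal chooses, sell-out contracts, and the indifference of an all-pay seller about the winner. With finite types and longer conversations, the trade-off disappears in auctions. For separate relationships, we show that profit cannot jump upward at independence under any finite protocol.

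Other objections to full extraction rest on risk aversion or limited liability (Robert, 1991), collusion (Laffont and Martimort, 2000), or beliefs that do not determine preferences (Neeman, 2004). Che and Kim (2006) show that collusion can often be neutralized. Our main result plays a similar role for manipulation by the seller.

A separate literature obtains credibility from cryptographic commitments or public broadcast under independent values (Ferreira and Weinberg, 2020; Chitra, Ferreira and Kulkarni, 2023). Recent impossibility results concern privately informed sellers (Banchio, Skrzypacz and Yang, 2025) and the privacy of losers (Nakamura and Okamoto, 2026).

Methodologically, our use of mutual indifference resembles belief-free constructions in repeated games (Ely and Välimäki, 2002). The variance bound quantifies the folklore that two opposed parties who speak in turn cannot toss a fair coin. It uses an inequality of Burkholder (1979) and the good-$\lambda$ method of Burkholder and Gundy (1970).

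Section 2 gives two examples. Section 3 treats a single good. Section 4 introduces general allocation problems and the reduction behind our positive results. Section 5 compares shared constraints with separate relationships. Proofs are in the Appendix.

## 2. Examples

The two examples have the same kind of bidders. They differ in whether the good is scarce.

### 2.1 Example 1: One Good and Two Bidders

Each of two bidders values a good at $1/2$ or $1$, with equal probability. Their values coincide with probability $3/5$. The full surplus is $17/20$. No credible static auction earns more than $4/5$ (Proposition 1).

Now fix a small $\eta>0$, and let bidding follow the reports. A bidder who reported the low value bids $40/\eta^2$ with probability $\eta$. One who reported the high value bids $320/\eta^2$ with probability $\eta/4$. All other bids are zero. The highest positive bid wins and is paid, with ties broken evenly. If both bids are zero, the good goes to a bidder with the highest report.

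For either report, a bidder's expected payment of his bid is exactly $10$ higher when the other report differs from his own. A liar expects the reports to differ with probability $3/5$, and a truthful bidder with probability $2/5$. A lie therefore adds $2$ to the expected payment, enough to outweigh any gain from it. Proposition 2 supplies fees that make this behavior credible and leave no rent. Revenue tends to $17/20$ as $\eta\to0$.

### 2.2 Example 2: Two Customers and Unlimited Supply

Suppose instead that the seller can serve both customers at no cost, and that their values coincide with probability $(1+\rho)/2$. With commitment, she earns $1$ when $\rho=0$, and the full surplus $3/2$ when $0<|\rho|<1$. Theorem 3 shows that, for small $|\rho|$, no credible protocol earns more than $1+C|\rho|$, where $C$ is a constant.

## 3. Credible Extraction with a Single Good

**Model.** There is a seller and a set $N=\{1,\dots,n\}$ of bidders, with $n\ge2$. Bidder $i$ observes a type $\theta_i$ in a finite set $\Theta_i$. Throughout, the prior $p$ has full support on $\Theta=\prod_i\Theta_i$. The feasible allocations are
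$$X=\{x\in\{0,1\}^n:\textstyle\sum_i x_i\le1\}.$$
Bidder $i$'s payoff is $x_iw_i(\theta)-t_i$, where $w_i(\theta)\in[0,1]$. Values may be interdependent. The seller's payoff is $\sum_it_i$, and payments may have either sign.

**Protocols and credibility.** The conversation with bidder $i$ is a finite tree. Each nonterminal node belongs to him or to the seller, and each terminal node specifies $(x_i,t_i)$. At every step, the seller selects an unfinished conversation, and the owner of its current node moves. She observes all moves. A bidder observes only his own conversation, and in particular does not know how far the others have progressed. Play ends when all conversations are finished.

A *protocol* consists of these trees and a behavior strategy for every player. The seller's strategy must always end in a feasible allocation. A protocol is *static* if each bidder moves only at the root of his tree. It has *two rounds* if each bidder moves twice.

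An alternative strategy of the seller is *safe* if, with probability one, it ends in a feasible allocation and takes each bidder to a terminal node that has positive probability under the protocol. Every bidder then has an innocent explanation for what he saw. A safe strategy may reorder the conversations and tell inconsistent stories.

**Definition 1.** A protocol is *credible* if

1. each type's strategy is optimal and gives him a nonnegative expected payoff, and
2. no safe strategy raises the seller's expected payoff.

This is the criterion of Akbarpour and Li (2020), extended to randomized strategies.

Let $\Pi(p)$ be the supremum of the seller's payoff over credible protocols. Let $\Pi^c(p)$ be her optimum with commitment, that is, over Bayesian incentive compatible and interim individually rational direct mechanisms. Let $S(p)$ be the expected first-best surplus. Then
$$\Pi(p)\le\Pi^c(p)\le S(p).$$

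**Assumption and interpretation.** An indexed family of distributions is *convexly independent* if no member is a convex combination of the others.

**Assumption 1.** For each $i$, the beliefs $p(\cdot\mid\theta_i)\in\Delta(\Theta_{-i})$, $\theta_i\in\Theta_i$, are convexly independent.

Crémer and McLean (1988, Theorem 2) show that this condition is necessary and sufficient for a seller with commitment to extract the full surplus under every specification of private values.

**Main result.**

**Theorem 1.** *Suppose Assumption 1 holds. For every allocation rule $y:\Theta\to\Delta(X)$ and every $\varepsilon>0$, there is a credible two-round protocol such that*

1. *every type of every bidder has expected payoff zero, and*
2. *at every $\theta$, the distribution of the allocation is within total variation distance $\varepsilon$ of $y(\theta)$.*

The proof is in Appendix B. Taking $y$ to be efficient gives the optimal credible revenue.

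**Corollary 1.** *Under Assumption 1, $\Pi(p)=\Pi^c(p)=S(p)$.*

Thus the priors that guarantee approximate extraction under credibility are exactly those that guarantee extraction under commitment.

**Implication: the earlier negative results.** The second round, the randomization and the approximation are each needed. This reconciles Theorem 1 with earlier work.

**Proposition 1.**

*(i) In Example 1, every credible static protocol earns at most $4/5$.*

*(ii) Suppose values are private, bidder 1 has at least two distinct values, and his lowest value $\underline w$ exceeds every value of every other bidder. Then a credible protocol with an efficient allocation earns at most $\underline w$. Hence no credible protocol earns $S(p)$, and the revenue of credible protocols in pure strategies is bounded away from $S(p)$.*

## 4. A More General Model of Private Contracting

### 4.1 Environment

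Let $X$ now be any nonempty finite set of profiles $(x_i)_{i\in N}$, with projections $X_i$ and $X_{-i}$. Agent $i$'s payoff is $u_i(x_i,\theta)-t_i$. The seller's is $v(x)+\sum_it_i$. We normalize $u_i\in[0,1]$ and $v\in[-1,0]$. Protocols, credibility, $\Pi$, $\Pi^c$ and $S$ are defined as before.

### 4.2 Bidding schemes

A *bid* of agent $i$ is a price schedule $b_i:X_i\to\mathbb R$. For a profile of bids, write $b(x)=\sum_ib_i(x_i)$.

A *bidding scheme* has two parts. The first is a finitely supported distribution $\mu_i(\cdot\mid\theta_i)$ over bids for each type of each agent. Bids are drawn independently given $\theta$. The second is a possibly random choice
$$x(\theta,b)\in\arg\max_{x\in X}\,[v(x)+b(x)].$$
Let $R_i(\theta)=E[b_i(x_i)\mid\theta]$ be the expected payment of agent $i$'s bid. The scheme is *separating* if, for all $i$ and all $\theta_i\ne\theta_i'$,
$$\sum_{\theta_{-i}}\big[p(\theta_{-i}\mid\theta_i)-p(\theta_{-i}\mid\theta_i')\big]\,R_i(\theta_i',\theta_{-i})\ \ge\ 2. \tag{1}$$

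Nothing in this definition requires agents to want to bid as the scheme prescribes. The next result shows that their incentives can always be supplied without disturbing the seller's.

**Proposition 2.** *For every separating scheme, there is a credible two-round protocol that induces the same distribution of allocations at every $\theta$ and gives every type expected payoff zero.*

In this protocol, the seller cannot gain from any feasible deviation, safe or not. It remains to find separating schemes that rarely distort the allocation.

## 5. Shared Constraints and Separate Relationships

### 5.1 Extraction from Agents with Rivals

**Rivals.** Call distinct agents $i$ and $j$ *rivals* if, for some bid profile $\beta$, the function $\beta(\cdot)$ has exactly two maximizers on $X$, and these differ both in coordinate $i$ and in coordinate $j$. Any two bidders for a single good are rivals. So are any two unit-demand bidders for $k$ identical units, where $0<k<n$, and any two users of an indivisible public project. In general, the following holds.

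**Lemma 1.** *Agent $i$ has a rival if and only if $X\ne X_i\times X_{-i}$.*

**Main result.**

**Theorem 2.** *Suppose values are private, so that $u_i=u_i(x_i,\theta_i)$. Suppose each agent $i$ has a rival $j(i)$ such that the beliefs of $i$'s types about $\theta_{j(i)}$ are convexly independent. Then, for every $\varepsilon>0$, some credible two-round protocol gives every type payoff zero and, at every $\theta$, allocates efficiently with probability at least $1-\varepsilon$. In particular, $\Pi(p)=S(p)$.*

When type sets have equal size, the condition on beliefs holds if the joint distribution of each pair of types is a nonsingular matrix. This gives the following.

**Corollary 2.** *Suppose values are private, type sets have equal size, and $X\neq X_i\times X_{-i}$ for every $i$. Then $\Pi(p)=S(p)$ on an open set of priors of full measure.*

### 5.2 Bounded Stakes in Separate Relationships

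**Model.** Suppose now that $X=\prod_iX_i$. The seller's payoff $v$ need not be additive, and values may be interdependent. Let $q$ be a full-support prior under which types are independent.

**Main result.**

**Theorem 3.** *There is an absolute constant $K\geq 1$ with the following property. Suppose $X=\prod_iX_i$ and*
$$|p(\theta)/q(\theta)-1|\le\varepsilon\le\frac1{24Kn}\qquad\text{for all }\theta.$$
*In every protocol that is credible under $p$, each payment $t_i$ has standard deviation at most $4K$ when types are drawn from $q$. Moreover,*
$$\Pi(p)\le\Pi^c(q)+C\varepsilon,$$
*where $C$ depends only on $q$ and the payoff functions.*

The bounds do not depend on the number of rounds or messages. If $\Pi^c(q)<S(q)$, credible profit stays away from the full surplus on a whole neighborhood of $q$.

For two agents with private values and equally many types, Corollary 2 and Theorem 3 together cover every feasible set. If $X$ is not a product, approximate extraction is generic. If $X$ is a product, weak correlation is nearly worthless.

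## 6. Conclusion

A seller's ability to misreport bids does not by itself rule out Crémer–McLean extraction. When agents compete for something scarce, rare large bids can implement the side bets, and fees can make everyone willing to play his or her part. When relationships are separate and correlation is weak, no amount of private communication supports large bets.

The positive results use risk neutrality, unlimited liability and a known prior, as Crémer and McLean do. They also rely on exact indifference. We have not treated a continuum of types, as in McAfee and Reny (1992), or environments in which only some agents have rivals. The optimal credible auction for correlated priors that violate Assumption 1 also remains undetermined.

---

# Appendix

Appendix A proves the reduction to bidding schemes. Appendices B and C construct the schemes for Theorems 1 and 2. Appendix D records facts about arbitrary protocols and proves Proposition 1. Appendix E proves Theorem 3.

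## A. Proof of Proposition 2

**The protocol.** For $b_i$ in the support of $\mu_i(\cdot\mid\theta_i)$, define, under the scheme,
$$W_i(\theta,b_i)=E[u_i(x_i,\theta)-b_i(x_i)\mid\theta,b_i],\qquad \overline W_i(\theta)=\sum_{b_i}\mu_i(b_i\mid\theta_i)W_i(\theta,b_i).$$
Set
$$a_i(\theta_i)=\sum_{\theta_{-i}}p(\theta_{-i}\mid\theta_i)\overline W_i(\theta),\qquad f_i(\theta,b_i)=W_i(\theta,b_i)-\overline W_i(\theta)+a_i(\theta_i).$$
The conversation with agent $i$ has four moves.

1. The agent reports some $\theta_i'\in\Theta_i$.
2. The seller announces some $r_i\in\Theta_{-i}$.
3. The agent chooses a bid $b_i$ in the support of $\mu_i(\cdot\mid\theta_i')$.
4. The seller chooses $x_i\in X_i$, and the agent pays $f_i((\theta_i',r_i),b_i)+b_i(x_i)$.

Agents are prescribed to report truthfully and to draw their bids from $\mu_i$, whatever is announced. The seller is prescribed to collect all reports, announce to each agent the reports of the others, collect all bids, and choose the allocation as in the scheme.

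**The seller's incentives.** By construction,
$$\sum_{b_i}\mu_i(b_i\mid\theta_i)\,f_i((\theta_i,r_i),b_i)=a_i(\theta_i)\qquad\text{for every }r_i. \tag{2}$$
Consider any feasible strategy of the seller. Conditional on $\theta$ and on everything that precedes it, including $r_i$, the bid $b_i$ has distribution $\mu_i(\cdot\mid\theta_i)$. Two consequences follow. The joint distribution of $(\theta,b)$ does not depend on her strategy. By (2), her expected fee income is $\sum_iE[a_i(\theta_i)]$.

Her expected payoff is therefore at most
$$\sum_iE[a_i(\theta_i)]+E\Big[\max_{x\in X}\,\big(v(x)+b(x)\big)\Big],$$
and the prescribed strategy attains this bound.

**The agents' incentives.** Suppose type $\theta_i$ reports $\theta_i'$, hears $\theta_{-i}$, and bids $b_i$. Write $\theta'=(\theta_i',\theta_{-i})$. His expected payoff is
$$\overline W_i(\theta')-a_i(\theta_i')+E[u_i(x_i,\theta)-u_i(x_i,\theta')\mid\theta',b_i]. \tag{3}$$
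If he reported truthfully, the last term vanishes. He is then indifferent among bids, and his interim payoff is zero by the definition of $a_i$.

If he lied, the last term is at most $1$ for every bid. The remaining part of (3) has interim expectation
$$\sum_{\theta_{-i}}\big[p(\theta_{-i}\mid\theta_i)-p(\theta_{-i}\mid\theta_i')\big]\overline W_i(\theta_i',\theta_{-i}).$$
Since $\overline W_i+R_i$ takes values in $[0,1]$, condition (1) bounds this by $1-2=-1$. A lie followed by any bidding rule therefore yields at most zero. ∎

## B. Proof of Theorem 1

For a single good, identify a number $b_i\ge0$ with the schedule $x_i\mapsto b_ix_i$. We first show that rare first-price bids can reproduce arbitrary payment functions.

**Lemma 2.** *For any functions $g_i:\Theta\to\mathbb R$ and any $\eta\in(0,1)$, there is a scheme with nonnegative bids in which each type bids zero with probability at least $1-\eta$, and each $R_i-g_i$ is constant.*

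**Proof.** Put $\gamma=\eta/2$ and $G=(1-\gamma)^{-n}\sum_ig_i$.

*Step 1: the total payment.* List the type profiles as $s^0,\dots,s^{m-1}$. Choose $\delta>0$ with $(1+\delta)^{-m}\ge1-\gamma$. For $0\le k<m$, define
$$F_i^k(\theta_i)=(1+\delta)^{k-m}\big(1+\delta\,\mathbf 1\{\theta_i=s_i^k\}\big),\qquad \varphi_k(\theta)=\prod_iF_i^k(\theta_i).$$
Set $F_i^m=1$. The sequence $F_i^k(\theta_i)$ is nondecreasing in $k$, and $F_i^0\ge1-\gamma$.

The functions $1+\delta\mathbf 1\{\theta_i=s\}$, $s\in\Theta_i$, form a basis of $\mathbb R^{\Theta_i}$, and their sum is a positive constant. Taking tensor products, the $\varphi_k$ form a basis of $\mathbb R^\Theta$ in which the constant function $1$ has strictly positive coefficients. Hence, for a large constant $C_0$,
$$C_0-G=\sum_kd_k\varphi_k\qquad\text{with all }d_k>0.$$
Define bid levels by $\ell_0=0$ and $\ell_{k+1}=\ell_k+d_k$. Let bids take these values, with $\Pr(b_i\le\ell_k\mid\theta_i)=F_i^k(\theta_i)$. Then
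$$E[\max_ib_i\mid\theta]=\sum_kd_k(1-\varphi_k(\theta))=G(\theta)+\text{const}.$$
Let $R_i^0$ be the expected payments when the highest bid wins and ties are broken evenly. Their sum is $G$ plus a constant. So there is a constant $c$ for which the functions
$$e_i=g_i+c-(1-\gamma)^nR_i^0$$
sum to zero at every $\theta$.

*Step 2: its division among bidders.* Let each bidder, independently with probability $\gamma$, replace his bid by a number $B>\ell_m$. Break positive ties evenly, except when all $n$ bidders bid $B$. In that case give the good to $i$ with probability
$$\frac1n+\frac{e_i(\theta)}{\gamma^nB}.$$
These numbers sum to one and are nonnegative for large $B$. Now
$$R_i=(1-\gamma)^nR_i^0+\frac{1-(1-\gamma)^n}{n}B+e_i=g_i+\text{const}.$$
Each bid is zero with probability at least $(1-\gamma)^2\ge1-\eta$. ∎

We now prove the theorem. As in Crémer and McLean (1988), Assumption 1 lets us strictly separate each belief $p(\cdot\mid\theta_i')$ from the convex hull of bidder $i$'s other beliefs. After scaling, the separating vectors $g_i(\theta_i',\cdot)$ satisfy (1) in place of $R_i$.

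Apply Lemma 2 with $\eta\le\varepsilon/n$. Constants cancel in (1), so the scheme is separating. When all bids are zero, every allocation is optimal for the seller and no bid payment is made. We may therefore draw the allocation from $y(\theta)$ in that event, which has probability at least $1-\varepsilon$. Proposition 2 completes the proof. ∎

## C. Proofs of Lemma 1 and Theorem 2

### C.1 Proof of Lemma 1

Suppose $X=X_i\times X_{-i}$. If $x$ and $y$ maximize $\beta$, so does $(x_i,y_{-i})$. Hence $i$ has no rival.

Conversely, represent each $x\in X$ by the vector of indicators of its coordinates. These vectors are the vertices of a polytope, and bid profiles are the linear functions on it. A pair of allocations is the exact set of maximizers of some profile if and only if it spans an edge. If $i$ has no rival, every edge changes only $x_i$ or only $x_{-i}$.

Take $a\in X_i$ and $c\in X_{-i}$, and let $x$ maximize
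$$\mathbf 1\{x_i=a\}+\#\{k\ne i:x_k=c_k\}.$$
Along an edge from $x$, at most one of the two terms changes, so neither increases. A linear function that does not increase along any edge from a vertex is maximized there. Thus $x$ maximizes both terms, and $(a,c)=x\in X$. ∎

### C.2 A bet between two rivals

The next lemma moves one agent's bid by amounts too small to change whether it wins.

**Lemma 3.** *Let $A$ and $C$ be finite sets, and let $g:A\times C\to\mathbb R$. There are disjoint finite sets $Z,Z'\subset\mathbb R$ with $Z'\subset(\min Z,\max Z)$, distributions $F_a$ on $Z$, and distributions $G_c$ on $Z'$, with the following property. If $z\sim F_a$ and $z'\sim G_c$ are independent and $s=\mathbf 1\{z>z'\}$, then $E[z']$, $E[s]$ and $E[z's]$ do not depend on $(a,c)$, and*
$$E[zs]=h(a)+\gamma\,g(a,c)$$
*for some function $h$ and some constant $\gamma>0$.*

**Proof.** Write $C=\{0,\dots,m-1\}$ and $M=4m$. On $Z'=\{1,\dots,M\}$, let
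$$G_c(k)=\frac{1+e_c(k)/4}{M},$$
where $e_c$ equals $(1,-3,3,-1)$ on $4c+1,\dots,4c+4$ and is zero elsewhere. A third difference annihilates polynomials of degree at most two. So $G_c$ is a distribution, and the expectation of any such polynomial does not depend on $c$.

Choose $\delta>0$ with $\delta|g|<1/2$. Let $J$ be uniform on $\{0,\dots,M\}$, and put
$$z=J+\tfrac12+d_a(J),$$
where $d_a(4c'+1)=\delta g(a,c')$ for $c'\in C$, and $d_a=0$ elsewhere. Let $Z$ be the set of all values of $z$.

Then $s=\mathbf 1\{z'\le J\}$. Conditional on $z'$, the expectations of $s$, $z's$ and $(J+\frac12)s$ are polynomials in $z'$ of degree at most two that do not involve $a$. Their unconditional expectations are therefore constant, as is $E[z']$. Finally,
$$E[d_a(J)s]=\frac{\delta}{M+1}\sum_{c'\in C}g(a,c')\,\frac{4c'+1+\mathbf 1\{c'=c\}/4}{M}.$$
This has the required form, with $\gamma=\delta/(4M(M+1))$. ∎

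### C.3 Proof of Theorem 2

For each agent $\ell$, strict separation gives a function $g_\ell(\theta_\ell,\theta_{j(\ell)})$ that, in place of $R_\ell$, makes the left side of (1) strictly positive for all distinct types of $\ell$. Apply Lemma 3 to $g_\ell$. Agent $\ell$ draws $z_\ell$, and agent $j(\ell)$ draws $z_\ell'$. All draws are independent given $\theta$. Put $s_\ell=\mathbf 1\{z_\ell>z_\ell'\}$. The distribution of $s=(s_\ell)_\ell$ does not depend on $\theta$.

**Step 1: base prices.** Let $x^\ell,y^\ell$ be two allocations witnessing that $\ell$ and $j(\ell)$ are rivals. Let $H_\ell$ be the hyperplane of bid profiles $\beta$ with $\beta(x^\ell)=\beta(y^\ell)$. The profiles whose only maximizers are $x^\ell$ and $y^\ell$ form a nonempty relatively open set $O_\ell\subset H_\ell$.

A *label profile* is a vector $\lambda\in\{0,1,\dots,n\}^n$. Agent $k$ is *active* if $\lambda_k\ne0$. For $x,y\in X$, define the linear functional
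$$D_{\lambda xy}(\beta^1,\dots,\beta^n)=\sum_{k\text{ active}}\big[\beta_k^{\lambda_k}(x_k)-\beta_k^{\lambda_k}(y_k)\big].$$
There are finitely many such functionals. We can therefore fix $(\beta^\ell)_\ell\in\prod_\ell O_\ell$ at which none vanishes unless it vanishes on all of $\prod_\ell H_\ell$.

**Step 2: stakes.** Define a bid profile $\zeta^\ell$ by
$$\zeta^\ell_\ell(x_\ell)=z_\ell\,\mathbf 1\{x_\ell=x_\ell^\ell\},\qquad \zeta^\ell_{j(\ell)}(x_{j(\ell)})=-z_\ell'\,\mathbf 1\{x_{j(\ell)}=x^\ell_{j(\ell)}\},$$
with all other components zero. Then $\zeta^\ell(x^\ell)-\zeta^\ell(y^\ell)=z_\ell-z_\ell'$.

Fix $\eta\in(0,1)$ with $n\eta\le\varepsilon$. Each agent $k$ independently draws a label $\lambda_k$, equal to $0$ with probability $1-\eta$ and to each $\ell\in N$ with probability $\eta/n$. Let $\kappa_\ell$ be the $\ell$-th power of a small number $\kappa>0$. Agent $k$'s *stake* is the schedule
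$$\pi_k=\begin{cases}0&\text{if }\lambda_k=0,\\ \beta_k^\ell+\kappa_\ell\zeta_k^\ell&\text{if }\lambda_k=\ell\in N.\end{cases}$$
It depends only on his own draws.

We claim that, for small $\kappa$, all maximizers of $\pi(\cdot)$ give the active agents the same allocation, and that this allocation depends only on $(\lambda,s)$.

Take $x,y$ that differ for some active agent. If $D_{\lambda xy}$ is nonzero at the base prices, its sign there is the sign of $\pi(x)-\pi(y)$ for small $\kappa$. Otherwise it vanishes on $\prod_\ell H_\ell$, and so is a linear combination of the $n$ functionals defining these hyperplanes. The coefficients $c_\ell$ are not all zero, because $D_{\lambda xy}$ is not the zero functional. By linearity,
$$\pi(x)-\pi(y)=\sum_\ell c_\ell\kappa_\ell(z_\ell-z_\ell').$$
Each $z_\ell-z_\ell'$ ranges over a finite set that excludes zero. For small $\kappa$, the sum has the sign of its first term with $c_\ell\neq0$, and that sign is determined by $s$. The claim follows.

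**Step 3: expected stakes.** We compute $E[\pi_k(x_k)\mid\theta]$ when $x$ maximizes $\pi$. The base prices contribute a constant, since the distribution of $(\lambda,s)$ does not depend on $\theta$.

For $k\in\{\ell,j(\ell)\}$, the indicator of the event $\{\lambda_k=\ell,\ x_k=x_k^\ell\}$ is a function of $(\lambda,s)$. Let $I_0$ and $I_1$ be its expectations when $s_\ell$ is set to $0$ and to $1$. These are constants. The pair $(z_\ell,z_\ell')$ is independent of $(\lambda,s_{-\ell})$. So, if $k=j(\ell)$, the perturbation $\zeta^\ell$ contributes
$$-\kappa_\ell\big(I_0E[z_\ell']+(I_1-I_0)E[z_\ell's_\ell]\big),$$
which is constant by Lemma 3. If $k=\ell$, it contributes
$$\kappa_k\big(I_0E[z_k]+(I_1-I_0)E[z_ks_k]\big).$$

In the latter case $I_1>I_0$. Indeed, when $\lambda_k=k$, raising $z_k$ from its lowest to its highest value switches $s_k$ from $0$ to $1$. It raises $\pi$ equally on all allocations with $x_k=x_k^k$ and changes no other, so the indicator cannot fall. When all labels equal $k$ and $\kappa$ is small, the maximizer switches from $y^k$ to $x^k$, so the indicator rises.

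Lemma 3 now gives a function $h_k$ and a constant $\gamma_k>0$ with
$$E[\pi_k(x_k)\mid\theta]=h_k(\theta_k)+\gamma_k\,g_k(\theta_k,\theta_{j(k)}). \tag{4}$$

**Step 4: bids.** Let agent $k$ bid $b_k=u_k(\cdot,\theta_k)+L\pi_k$, and let the scheme choose any maximizer of $v+b$. There are finitely many stake profiles, so for large $L$ this choice also maximizes $\pi$. Then $R_k$ equals $L$ times (4), plus a term in $[0,1]$. The function $h_k$ cancels in (1). Hence the scheme is separating for large $L$.

With probability at least $1-\varepsilon$, all labels are zero. The choice then maximizes $v(x)+\sum_ku_k(x_k,\theta_k)$ and is efficient. Proposition 2 completes the proof. ∎

## D. Pruned Conversations and Proof of Proposition 1

### D.1 Pruned conversations

Fix a protocol. At type profile $\theta$, a node $h$ of agent $i$'s tree is reached with probability
$$\alpha(h\mid\theta_i)\,\beta(h\mid\theta_{-i}).$$
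Here $\alpha$ is the product of the probabilities of his own moves leading to $h$, and $\beta$ is the probability of reaching $h$ if he makes those moves.

*Prune* the tree by deleting the nodes of probability zero. By full support, a node remains exactly when each factor is positive for some types. A move by the seller leaves $\alpha$ unchanged, and a move by the agent leaves $\beta$ unchanged. Therefore, if either party deviates using only moves of the pruned tree, while the other players follow the protocol, the conversation stays in that tree.

Let $\tau_i(h)$ be the backward-induction value at $h$ of the game on the pruned tree in which the seller maximizes $t_i$ and the agent minimizes it. From $h$, the seller can ensure $t_i\ge\tau_i(h)$, and the agent can ensure $t_i\le\tau_i(h)$. Write $\tau_i^0$ for the value at the root.

### D.2 Proof of Proposition 1

**Part (i).** In a static protocol, the seller can postpone her moves until she has both messages. Consider the terminal nodes that follow a message $m$ of bidder $i$ in his pruned tree. Two such nodes with the same $x_i$ have the same payment, since she could safely replace the cheaper one. A winning node pays at least as much as a losing node, since she could safely keep the good. So the payment after $m$ is $a+bx_i$ for some $a$ and some $b\ge0$. If only one value of $x_i$ occurs, take $b=0$.

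Let $m$ be a message used by the low type. Let $y_L$ and $y_H$ be its winning probabilities against a low and a high opponent. The low type's payoff from $m$ is nonnegative:
$$(\tfrac12-b)(\tfrac35y_L+\tfrac25y_H)-a\ge0.$$
By sending $m$, the high type therefore obtains
$$(1-b)(\tfrac25y_L+\tfrac35y_H)-a\ \ge\ \tfrac1{10}y_L+\tfrac25y_H+\tfrac b5(y_L-y_H).$$
His equilibrium payoff is thus at least $(y_L-y_H)/10$ when $y_L\ge y_H$. When $y_L<y_H$, the same bound follows from participation.

Let $s$ be the probability of sale when both types are low. Let $e$ be the sum, over the two profiles with unequal types, of the probability that the low type wins at that profile. Averaging over $m$ and summing over bidders, expected rents are at least $(s-e)/20$. Lost surplus is at least $3(1-s)/20+e/10$. Together these are at least $1/20$, so revenue is at most $17/20-1/20=4/5$.

**Part (ii).** Under efficiency, bidder 1 wins at every terminal node of his pruned tree, and the others lose at every terminal node of theirs. Each type can therefore hold his payment to $\tau_i^0$ without changing his allocation, so $E[t_i\mid\theta_i]\le\tau_i^0$. The seller can safely collect $\sum_i\tau_i^0$, so credibility makes all these inequalities equalities. Participation gives $\tau_1^0\le\underline w$ and $\tau_i^0\le0$ for $i\ne1$. Revenue is at most $\underline w<S(p)$.

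An inefficient protocol also earns less than $S(p)$. In pure strategies there are finitely many allocation rules, so the loss from the inefficient ones is bounded away from zero. ∎

## E. Proof of Theorem 3

### E.1 Near-optimal play in games of perfect information

We use the following inequality of Burkholder (1979). Let $Y$ be a martingale, and let $G_s=\sum_{1\le r\le s}H_r(Y_r-Y_{r-1})$, where $H$ is predictable and $|H_r|\le1$. Then
$$\lambda\Pr\big(\sup_s|G_s|\ge\lambda\big)\le2\sup_sE|Y_s|\qquad\text{for all }\lambda>0.$$

**Lemma 4.** *Consider a finite zero-sum game of perfect information without chance moves, with value $\tau(h)$ at node $h$. Fix a behavior strategy for each player. Let $\overline\tau$ be the expected payoff when the maximizer best responds to the minimizer's strategy, and $\underline\tau$ the expected payoff when the minimizer best responds to the maximizer's. The path $h_0,h_1,\dots$ generated by the two fixed strategies satisfies*
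$$\Pr\big(\max_s|\tau(h_s)-\tau(h_0)|\ge\lambda\big)\le\frac{6(\overline\tau-\underline\tau)}{\lambda}\qquad\text{for all }\lambda>0.$$

**Proof.** Define $\underline\tau(h)\le\tau(h)\le\overline\tau(h)$ in the same way in every subgame. At a move of the minimizer, $\underline\tau$ weakly rises and the change in $\overline\tau$ has mean zero. At a move of the maximizer, $\overline\tau$ weakly falls and the change in $\underline\tau$ has mean zero.

Let $a_s$ be the total rise of $\underline\tau$ at the minimizer's moves up to time $s$. Let $b_s$ be the total fall of $\overline\tau$ at the maximizer's moves. Put
$$Y_s=\overline\tau(h_s)-\underline\tau(h_s)+a_s+b_s.$$
Its increment is the change in $\overline\tau$ at the minimizer's moves, and minus the change in $\underline\tau$ at the maximizer's. So $Y$ is a nonnegative martingale with $Y_0=\overline\tau-\underline\tau$.

Let $G_s$ sum the increments of $Y$ at the maximizer's moves. Then $\underline\tau(h_s)-\underline\tau(h_0)=a_s-G_s$, so
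$$\tau(h_s)-\tau(h_0)+G_s=\big[\tau(h_s)-\underline\tau(h_s)+a_s\big]-\big[\tau(h_0)-\underline\tau(h_0)\big].$$
The brackets lie in $[0,Y_s]$ and $[0,Y_0]$. Hence $|\tau(h_s)-\tau(h_0)|\le\max_r|G_r|+\max_rY_r$. The first maximum reaches $\lambda/2$ with probability at most $4Y_0/\lambda$, by Burkholder's inequality. The second does so with probability at most $2Y_0/\lambda$, by Doob's maximal inequality. ∎

### E.2 The variance bound

Fix a protocol that is credible under $p$, and prune its trees. Let $\mathbb P$ and $\mathbb Q$ be the distributions of types and play under the priors $p$ and $q$, with the same strategies. Since $\varepsilon\le1/3$, conditional on any event of positive probability, the density of $\mathbb P$ with respect to $\mathbb Q$ lies in $[1/2,2]$ and within $3\varepsilon$ of $1$. Put
$$\tilde t_j=t_j-\tau_j^0,\qquad \Gamma=2+12\varepsilon\sum_j|\tilde t_j|.$$

Fix an agent $i$ and write $\tau=\tau_i$. For a node $h$ of his tree, let $\gamma(h)=E_{\mathbb Q}[\Gamma\mid h]$. Let $\omega$ denote the seller's complete history at the moment $h$ is reached.

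Given $\theta$, the probability of $\omega$ is a product of one factor for each player, and agent $i$'s factor is $\alpha(h\mid\theta_i)$. Thus, under $\mathbb Q$, types are independent given $\omega$, and $\theta_i$ is independent of $(\theta_{-i},\omega)$ given $h$.

**Step 1: both parties play the payment game nearly optimally.** In the subtree at $h$, define a mixed strategy for each party.

- The agent's strategy draws $\theta_i$ from $\mathbb P(\cdot\mid h)$ and follows the protocol.
- The seller's strategy independently draws $(\theta_{-i},\omega)$ from $\mathbb P(\cdot\mid h)$ and follows the protocol, simulating the other agents.

By Kuhn's theorem, these are equivalent to behavior strategies. Let $\overline\tau_h$ and $\underline\tau_h$ be the corresponding best-response values in the payment game, as in Lemma 4.

Every type of agent $i$ could switch at $h$ to the response that attains $\underline\tau_h$. This changes $u_i$ by at most $1$. Averaging the resulting incentive constraints over types gives
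$$E_{\mathbb P}[t_i\mid h]\le\underline\tau_h+1\le\tau(h)+1. \tag{5}$$

The seller could deviate as follows once $h$ is reached. With agent $i$, she plays the response that attains $\overline\tau_h$. With each $j\ne i$, she continues the protocol from $\omega$ in a separate simulation. In it, only $j$ is real, and the other types are drawn from $\mathbb Q(\cdot\mid\omega)$. Every conversation stays in its pruned tree. The allocation is feasible because $X$ is a product. So the deviation is safe.

In the simulation for $j$, types have distribution $\mathbb P(\theta_j\mid\omega)\,\mathbb Q(\theta_{-j}\mid\omega)$. Both this distribution and $\mathbb P(\theta\mid\omega)$ have density within $3\varepsilon$ of $1$ relative to $\mathbb Q(\theta\mid\omega)$. Her expected receipt from $j$ therefore falls by at most $6\varepsilon E_{\mathbb Q}[|\tilde t_j|\mid\omega]$. Also, $v$ falls by at most $1$. Average over $\omega$, using $\mathbb P(\omega\mid h)\le2\mathbb Q(\omega\mid h)$. These losses total at most $\gamma(h)-1$, so credibility gives
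$$\tau(h)\le\overline\tau_h\le E_{\mathbb P}[t_i\mid h]+\gamma(h)-1. \tag{6}$$

By (5) and (6), $\overline\tau_h-\underline\tau_h\le\gamma(h)$. Under $\mathbb Q(\cdot\mid h)$, the variables $\theta_i$ and $(\theta_{-i},\omega)$ are independent, and each marginal is at most twice its counterpart under $\mathbb P(\cdot\mid h)$. Any set of continuation paths is thus at most four times as likely under $\mathbb Q(\cdot\mid h)$ as under the two mixed strategies. Lemma 4 yields
$$\mathbb Q\big(|\tau(h')-\tau(h)|\ge\lambda\text{ at some later node }h'\text{ of the path}\ \big|\ h\big)\le\frac{24\gamma(h)}{\lambda}. \tag{7}$$

**Step 2: single moves.** If $h'$ is an immediate successor of $h$, then
$$|\tau(h')-\tau(h)|\le\gamma(h'). \tag{8}$$

Suppose first that $h$ belongs to the agent, so that $\tau(h)\le\tau(h')$. A type that moves to $h'$ could instead hold his payment to $\tau(h)$. Hence $E_{\mathbb P}[t_i\mid h']\le\tau(h)+1$, and (6) at $h'$ gives (8).

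Suppose next that $h$ belongs to the seller, so that $\tau(h')\le\tau(h)$. Whenever she is about to move to $h'$, she could instead secure $\tau(h)$ from agent $i$, and run the simulations of Step 1 with the others as if she had moved to $h'$. Hence $\tau(h)\le E_{\mathbb P}[t_i\mid h']+\gamma(h')-1$, and (5) at $h'$ gives (8).

**Step 3: a good-$\lambda$ inequality.** Along the path of agent $i$'s conversation, let
$$D=\max_s|\tau(h_s)-\tau_i^0|,\qquad\gamma^*=\max_s\gamma(h_s).$$
At a terminal node $\tau=t_i$, so $|\tilde t_i|\le D$.

Set $\delta=1/384$ and fix $\lambda>0$. On the event $D>\lambda$, let $h$ be the first node with $|\tau(h)-\tau_i^0|>\lambda$. If $\gamma(h)\le\delta\lambda$, then (8) gives $|\tau(h)-\tau_i^0|\le3\lambda/2$. In that case $D>2\lambda$ requires a further change of at least $\lambda/2$. By (7), this has conditional probability at most $48\delta=1/8$. Therefore
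$$\mathbb Q(D>2\lambda)\le\tfrac18\,\mathbb Q(D>\lambda)+\mathbb Q(\gamma^*>\delta\lambda).$$

Multiply by $2\lambda$ and integrate over $\lambda>0$. With norms in $L^2(\mathbb Q)$,
$$\tfrac14\|D\|^2\le\tfrac18\|D\|^2+\delta^{-2}\|\gamma^*\|^2.$$
The process $\gamma(h_s)$ is a $\mathbb Q$-martingale, so Doob's inequality gives $\|\gamma^*\|\le2\|\Gamma\|$. Setting $K=384\sqrt{32}$, we obtain
$$\|\tilde t_i\|\le K\|\Gamma\|\le2K+12Kn\varepsilon\max_j\|\tilde t_j\|.$$
All norms are finite, and $12Kn\varepsilon\le1/2$. Taking the maximum over $i$ gives $\max_j\|\tilde t_j\|\le4K$. This proves the bound on standard deviations.

### E.3 The profit bound

The protocol induces a direct mechanism, consisting of the distribution of allocations and the expected payments $T_i(\theta)$ at each $\theta$. It is incentive compatible and individually rational under $p$, since each type can use another type's strategy. By Section E.2,
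$$|T_i(\theta)-\tau_i^0|\le4K/\sqrt{q(\theta)}.$$
Replace $p$ by $q$ in the seller's objective and in each incentive and participation constraint. The constants $\tau_i^0$ contribute equally under both priors. Each expression therefore changes by at most $C_1\varepsilon$, where $C_1$ depends only on $q$.

So the mechanism is feasible for the linear program defining $\Pi^c(q)$ once each of these constraints is relaxed by $C_1\varepsilon$. The unrelaxed program is feasible and bounded, and hence has an optimal dual solution. Let $\Lambda$ be the sum of its multipliers on these constraints. By weak duality, the relaxed program has value at most $\Pi^c(q)+\Lambda C_1\varepsilon$. The protocol's profit under $p$ is therefore at most $\Pi^c(q)+(1+\Lambda)C_1\varepsilon$. ∎
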